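\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{exa}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fss}{\mathcal{S}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\title{On percolation critical probabilities and\\ exponential moments at cutsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Bernoulli percolation on a rooted graph and a finite set $S$ containing the root, let $X_S$ count the open boundary edges of $S$ that the root reaches inside $S$. The critical probability $p_c$ is characterized by the existence of sets for which $X_S$ has small mean. Beringer, Pete and Tim\'ar proved this for bounded degree unimodular random graphs, and Tang for all locally finite graphs. We replace the mean by an exponential moment and find the best rate in terms of the odds ratio $\rho=\frac{p_c(1-p)}{p(1-p_c)}$:
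\begin{itemize}
\item Every infinite connected locally finite graph has an exhaustion $(S_n)$, whose boundaries are minimal cutsets, such that $\ex_p\lambda^{X_{S_n}}\to1$ for all $p<p_c$ and $1\le\lambda<\rho$.
\item No larger function of $\rho$ works, even for quasi-transitive unimodular graphs. The range of $\lambda$ is also optimal to first order in $p_c-p$, although on regular trees it is asymptotically twice as long.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Motivation and results}

Consider Bernoulli($p$) bond percolation on an infinite graph with root $o$. An \emph{exit} from a finite vertex set $S\ni o$ is an open edge that leaves $S$ and whose inner endpoint is joined to $o$ by an open path in $S$. Write $X_S$ for the number of exits and $\phi_p(S)=\ex_pX_S$. An infinite cluster of $o$ has an exit from every $S$, so $\inf_S\phi_p(S)>0$ when $p>p_c$. This paper is about how small $X_S$ can be made when $p<p_c$.

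Duminil-Copin and Tassion \cite{DCT} showed that on a transitive graph $p_c$ equals $\tilde p_c$, the supremum of those $p$ for which some $S$ has $\phi_p(S)<1$. Beringer, Pete and Tim\'ar \cite[Theorem 1.1]{BPT} extended this equality to bounded degree unimodular random graphs. Tang \cite{Tang} then proved that
\begin{equation}\label{tang}
p_c=\sup\Big\{p:\ \inf_S\phi_p(S)=0\Big\}
\end{equation}
on every infinite connected locally finite graph. This answered a question of Kahn \cite{Kahn}, which grew out of the work of Lyons on trees \cite{Lyons}. Li \cite{Li} proved the analogue for site percolation without a degree bound.

These theorems control only the mean of $X_S$. On transitive graphs much more follows from the exponential tail of the subcritical cluster size. That tool is not available in general: a subcritical cluster can have infinite expected size even on a bounded degree unimodular graph of polynomial growth \cite[Example 2.8]{BPT}. Our main result shows that an exponential tail nevertheless holds on every graph, provided that one counts exits from well chosen sets instead of vertices.

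Define the odds ratio and the escape probability
\[
\rho(p,p'):=\frac{p'(1-p)}{p(1-p')},\qquad \theta_\Lambda(p):=\pr_p(o\lra\Lambda^c),
\]
with $\rho(p,1)=\infty$. Call a finite set $S\ni o$ \emph{full} if it is connected and its complement has no finite component. The edge boundary of a full set is a minimal cutset between $o$ and infinity.

\begin{theorem}\label{main}
Let $(G,o)$ be an infinite, connected, locally finite rooted graph.
\begin{itemize}
\item[\bf(1)] For every finite set $\Lambda\ni o$ and all $0<p<p'<1$, there is a set $S$ with $o\in S\subseteq\Lambda$ and
\begin{equation}\label{finite}
\ex_p\big(\rho(p,p')^{X_S}\big)\le\frac{1-\theta_\Lambda(p)}{1-\theta_\Lambda(p')}.
\end{equation}
If $\Lambda$ is full, then $S$ can be taken to be full.
\item[\bf(2)] There are full sets $S_1\subseteq S_2\subseteq\dots$ with union $V(G)$ such that
\[
\lim_{n\to\infty}\ex_p\big(\lambda^{X_{S_n}}\big)=1
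\qquad\text{for all }0<p<p_c\text{ and }1\le\lambda<\rho(p,p_c).
\]
\end{itemize}
\end{theorem}

Thus a single sequence of cutsets serves the entire subcritical phase. Along it, $\sup_{k\ge1}\lambda^k\pr_p(X_{S_n}\ge k)$ and all moments of $X_{S_n}$ tend to zero. The first moment gives \eqref{tang}. For unimodular random graphs, the theorem of \cite{BPT} holds without the degree bound and with $X_S$ replaced by any larger function of it of subexponential growth that vanishes at zero; see Corollary~\ref{unimod}.

Trees suggest that the range of $\lambda$ should be longer. If $S_n$ are the balls of the rooted $b$-ary tree, then $\ex_p\lambda^{X_{S_n}}$ is obtained by iterating $z\mapsto(1-p+pz)^b$. It tends to $1$ whenever $\lambda$ is below the larger fixed point of this map, which is
\[
1+(2+o(1))\big(\rho(p,p_c)-1\big)\qquad\text{as }p\uparrow p_c=1/b.
\]
Our second theorem shows that nothing of this factor $2$ can be gained in general, even within the class of graphs treated in \cite{BPT}.

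\begin{theorem}\label{optimal}
In each of the following situations there is a simple quasi-transitive unimodular graph $G$ on which $\inf_S\ex_p\lambda^{X_S}>1$ for every choice of the root. The infimum is over all finite sets containing the root, full or not.
\begin{itemize}
\item[\bf(1)] Any numbers $\lambda>m>1$ are given, and $G$ and $p<p_c(G)$ are required to satisfy $\rho(p,p_c(G))=m$.
\item[\bf(2)] Any $p'\in(0,1)$ and $\eta>0$ are given, $p<p'$ is close enough to $p'$, $\lambda=1+(1+\eta)(\rho(p,p')-1)$, and $G$ is required to satisfy $p_c(G)\ge p'$.
\end{itemize}
\end{theorem}

So the odds ratio is exactly the best bound that depends on $p$ and $p_c$ only through that ratio, and it is asymptotically the best of all bounds near criticality. We do not determine the best constant for each individual pair $(p,p_c)$; see Question~\ref{q1}.

The set $S$ in Theorem~\ref{main} is found by deleting the cluster of $\Lambda^c$ in an auxiliary percolation. This random set comes from \cite{DCT}, where it is sampled at the parameter $p$ itself and used together with Russo's formula; the proofs in \cite{BPT,Tang,Li} follow that route. We sample it at $p'$ and use an exact identity. The double counting behind the identity is closely related to the cluster repulsion estimate of Hutchcroft \cite[Proposition 2.1]{Hut} and to its use by Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite[Section 2]{DERST}. Those papers bound the number of contacts between a finite supercritical cluster and the infinite clusters at a smaller parameter. Here the two parameters have the opposite roles, and the aim is to produce a deterministic cutset. For transitive graphs, a different approach to sharpness that avoids differential inequalities is due to Vanneuville \cite{Van}.

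Section~\ref{s.exp} contains the proofs of both theorems. Section~\ref{s.uni} gives the consequences for unimodular random graphs and two questions.

\subsection{Notation}

\noindent{\bf Graphs.} All graphs are locally finite, and parallel edges are allowed unless a graph is called simple. For $S\subseteq V(G)$, we write $\partial S$ for the set of edges with exactly one endpoint in $S$, and $G-S$ for the subgraph induced by $S^c$. The family of finite vertex sets containing $o$ is $\fss(G)$. A ball around $o$ together with the finite components of its complement is a full set, so full sets exhaust every infinite connected graph.

\medskip\noindent{\bf Percolation.} The open cluster of $o$ is $\C_o$, and its open cluster in the subgraph induced by $S$ is $\C_o^S$. An edge of $\partial S$ is \emph{touched} if it has an endpoint in $\C_o^S$, and $Y_S$ is the number of touched edges. Both $X_S$ and $Y_S$ are increasing in the configuration. Given $Y_S$, the variable $X_S$ is binomial with parameters $Y_S$ and $p$. We will use that
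\begin{equation}\label{XY}
\ex_p\lambda^{X_S}=\ex_p(1-p+p\lambda)^{Y_S}
\qquad\text{and}\qquad
1-p+p\,\rho(p,p')=\frac{1-p}{1-p'}.
\end{equation}
When a vertex $x$ takes the place of $o$, the number of exits is denoted by $X_S^x$.

\medskip\noindent{\bf Unimodular random graphs.} We refer to \cite{AL} for the definition, and need three facts from there. A property that holds almost surely at the root holds almost surely at all vertices (Lemma 2.3). The critical probability of an extremal unimodular random graph is almost surely constant (Section 6). Replacing the edges of a Cayley graph by copies of a finite graph with two distinguished vertices gives a graph that is unimodular with a suitable random root (Example 9.8).

\section{Exponential moments of the number of exits}\label{s.exp}

Table~\ref{tab} places the results of this section next to the earlier ones.

\begin{table}[ht]
\centering
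\begin{tabular}{|l|l|}
\hline
$\inf_S\ex_pX_S<1$ & transitive \cite{DCT}; bounded degree unimodular \cite{BPT}\\
$\inf_S\ex_pX_S=0$ & always \cite{Tang}\\
\hline
$\inf_S\ex_p\lambda^{X_S}=1$, $\ 1\le\lambda<\rho$ & always (Theorem~\ref{main})\\
$\inf_S\ex_p\lambda^{X_S}=1$, $\ \lambda=\rho$ & if there is no infinite cluster at $p_c$ (Remark~\ref{end})\\
$\inf_S\ex_p\lambda^{X_S}=1$, $\ \lambda>\rho$ & can fail (Theorem~\ref{optimal})\\
\hline
\end{tabular}
\caption{What can be achieved for $p<p_c$, with $\rho=\rho(p,p_c)$}\label{tab}
\end{table}

\subsection{Positive results}

Fix $\Lambda\in\fss(G)$. Let $\K$ consist of $\Lambda^c$ and all vertices joined to $\Lambda^c$ by open paths. For a set $K\supseteq\Lambda^c$ with $o\notin K$, let $S(K)\subseteq\Lambda$ be the vertex set of the component of $o$ in $G-K$.

\begin{prop}\label{identity}
For all $0<p<p'<1$,
\begin{equation}\label{id}
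\sum_{K:\,o\notin K}\pr_{p'}(\K=K)\;\ex_p\big(\rho(p,p')^{X_{S(K)}}\big)=1-\theta_\Lambda(p).
\end{equation}
If $\Lambda$ is full, then so is $S(K)$ for every $K$ that contributes to the sum.
\end{prop}

\begin{proof}
Consider the finitely many pairs of disjoint vertex sets $(C,K)$ with $o\in C$ and $\Lambda^c\subseteq K$. Let $n=n(C,K)$ be the number of edges between $C$ and $K$. Let $a(C)$ be the $\pr_p$-probability that the open edges inside $C$ connect $C$. Let $b(K)$ be the $\pr_{p'}$-probability that every vertex of $K$ is joined to $\Lambda^c$ by an open path inside $K$. Then
\[
\pr_{p'}(\K=K)=b(K)(1-p')^{|\partial K|},\qquad
\pr_p\big(\C_o^{S(K)}=C\big)=a(C)(1-p)^{|\partial C|-n}.
\]
Every edge leaving $S(K)$ ends in $K$, so $Y_{S(K)}=n$ on the second event. By \eqref{XY}, the left side of \eqref{id} is
\begin{multline*}
\sum_{(C,K)}b(K)(1-p')^{|\partial K|}\,a(C)(1-p)^{|\partial C|-n}\Big(\frac{1-p}{1-p'}\Big)^{n}\\
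=\sum_{C:\,o\in C\subseteq\Lambda}a(C)(1-p)^{|\partial C|}
\sum_{K:\,\Lambda^c\subseteq K\subseteq C^c}b(K)(1-p')^{|\partial K|-n}.
\end{multline*}
In the graph $G-C$, the set $K$ has exactly $|\partial K|-n$ boundary edges. Hence the general term of the inner sum is the probability that $\K=K$ for Bernoulli($p'$) percolation on $G-C$, and the inner sum equals $1$. Since $a(C)(1-p)^{|\partial C|}=\pr_p(\C_o=C)$, the outer sum is $\pr_p(\C_o\subseteq\Lambda)=1-\theta_\Lambda(p)$.

Now let $\Lambda$ be full and $b(K)>0$. Each component of $G-S(K)$ contains a neighbour of $S(K)$, which lies in $K$. This vertex is joined to $\Lambda^c$ by a path in $K$, and all components of $G-\Lambda$ are infinite. Therefore $S(K)$ is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The weights $\pr_{p'}(\K=K)$ in \eqref{id} add up to $1-\theta_\Lambda(p')>0$. So the right side of \eqref{finite} is the average of its left side over $S=S(\K)$, under the law $\pr_{p'}(\,\cdot\mid o\notin\K)$. This proves (1).

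For (2) we may assume $p_c>0$. The point is that the law of $S(\K)$ does not involve $p$. List the rationals in $(0,p_c)$ as $r_1,r_2,\dots$, and take $p'_n\to p_c$ with $\max_{i\le n}r_i<p'_n<p_c$. For $n\ge2$ choose a full set $\Lambda_n$ with $\theta_{\Lambda_n}(p'_n)\le n^{-2}$. By \eqref{id}, each of the nonnegative quantities
\[
\ex_{r_i}\big(\rho(r_i,p'_n)^{X_S}\big)-1,\qquad i=1,\dots,n,
\]
has average at most $1/(n^2-1)$ over the random set $S$ built from $\Lambda_n$ and $p'_n$. Thus there is a full set $S_n$ for which their sum is at most $n/(n^2-1)$.

Given $p<p_c$ and $1\le\lambda<\rho(p,p_c)$, pick $r_i\ge p$ with $\lambda<\rho(r_i,p_c)$. For large $n$ we have $\lambda\le\rho(r_i,p'_n)$, and monotonicity gives
\[
1\le\ex_p\lambda^{X_{S_n}}\le\ex_{r_i}\big(\rho(r_i,p'_n)^{X_{S_n}}\big)\le1+\frac{n}{n^2-1}.
\]
Finally, if $S_n$ misses a vertex at distance $d$ from $o$, then $\pr_p(X_{S_n}\ge1)\ge p^d$. Taking $\lambda>1$ above, we see that every vertex belongs to all but finitely many $S_n$. An increasing subsequence is the desired exhaustion.
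\end{proof}

\begin{rem}\label{end}
If there is no infinite cluster at $p_c$, then \eqref{finite} with $p'=p_c$ and $\Lambda\uparrow V(G)$ shows that $\inf_S\ex_p\lambda^{X_S}=1$ also for $\lambda=\rho(p,p_c)$.
\end{rem}

\begin{rem}
The argument applies to site percolation too, where it strengthens the theorem of \cite{Li}. Declare $o$ open, and write $\partial_V$ for the outer vertex boundary. Let $Y_S$ count the vertices of $\partial_VS$ adjacent to $\C_o^S$, and let $X_S$ count the open ones among them. Let $\Lambda$ contain all neighbours of $o$, and regard the vertices of $\Lambda^c$ as open when defining $\K$ and $\theta_\Lambda$. Take $S(K)$ to be the component of $o$ in $G-(K\cup\partial_VK)$. The sum now runs over possible clusters $C$ and $K$ that are disjoint and non-adjacent, with $n=|\partial_VC\cap\partial_VK|$, and its general term becomes
\[
p^{|C|-1}(1-p)^{|\partial_VC|}\cdot(p')^{|K\cap\Lambda|}(1-p')^{|\partial_VK|-n}.
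\]
The second factor is the probability that $\K=K$ in $G-(C\cup\partial_VC)$. So \eqref{id} holds, and \eqref{finite} and the convergence in Theorem~\ref{main}(2) follow as before.
\end{rem}

\subsection{Counterexamples}

Theorem~\ref{optimal} will be deduced from one family of graphs. For $0<p<p'<1$ and $\lambda>1$, put
\begin{equation}\label{param}
\eps:=\log\frac{1-p}{1-p'},\qquad s:=\log(1-p+p\lambda),\qquad \gamma:=\frac{\log p'}{\log p}\in(0,1).
\end{equation}
By \eqref{XY}, $\ex_p\lambda^{X_S}=\ex_pe^{sY_S}$, and $\lambda<\rho(p,p')$ is equivalent to $s<\eps$.

\begin{exa}\label{example}
If $(2\gamma-1)s>\eps$, then there is a simple quasi-transitive unimodular graph $G$ with $p'\le p_c(G)<1$ such that $\inf_{S\in\fss(G)}\ex_p\lambda^{X_S}>1$ for every choice of the root.
\end{exa}

The graph is a tree of copies of a finite graph $H$. The core of $H$ is a chain of bundles of $J$ parallel edges, so that cutting the chain costs a factor $e^{sJ}$. At the parameter $p'$ the chain falls into pieces that are only about $e^{\eps J}$ times longer than its pieces at $p$. Many long paths give access to the chain at regularly spaced places, which forces every cut to be expensive.

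Assume $(2\gamma-1)s>\eps$. For a large integer $J$, set
\[
N:=\lceil e^{sJ}\rceil,\qquad k:=\lfloor(1-p)^{-J}\rfloor,\qquad
\ell:=\min\big\{l\ge1:\ 8JNe^{\eps J}(p')^{l}\le1\big\}.
\]
Start with a vertex $u$ and vertices $w_0,\dots,w_N$, called \emph{anchors}. For $1\le i\le N$, join $w_i$ to $w_{i-1}$ by a \emph{link}: a path of length $k$ in which every edge is replaced by a \emph{bundle} of $J$ parallel edges. Join each anchor to $u$ by $N$ paths of length $\ell$, called its \emph{hairs}. The links and hairs have pairwise disjoint interiors. This defines $H$.

For $S\subseteq V(H)$ with $u\in S$, define $Y_S$ in $H$ with root $u$, and let
\[
W_S:=Y_S+J\,\mathbf 1\{w_0\in\C_u^S\}.
\]

\begin{lemma}\label{gadget}
If $J$ is large enough, then
\begin{itemize}
\item[\bf(1)] $\pr_{p'}(u\lra w_0\text{ in }H)\le\frac1{2J}$;
\item[\bf(2)] $\ex_pe^{sW_S}\ge2e^s$ for every $S\subseteq V(H)$ containing $u$.
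\end{itemize}
\end{lemma}

\begin{proof}
We use repeatedly that $1-e^{-x}\ge x/2$ for $0\le x\le1$.

(1) A self-avoiding path from $u$ to $w_0$ follows one hair to some $w_i$ and then crosses $ki$ bundles. The number $x:=k(1-p')^J$ lies in $[e^{-\eps J}/2,\,1]$. A union bound gives
\[
\pr_{p'}(u\lra w_0)\le N(p')^\ell\sum_{i\ge0}e^{-ix}\le4Ne^{\eps J}(p')^\ell\le\frac1{2J}.
\]

(2) Put $\alpha:=Np^\ell$, and note that $\alpha\le N(p')^\ell\le1$. The definition of $\ell$ gives $(p')^\ell=\exp(-(s+\eps)J+O(\log J))$. Since $p=(p')^{1/\gamma}$,
\[
\alpha N=\exp\Big(\frac{(2\gamma-1)s-\eps}{\gamma}\,J+O(\log J)\Big),
\]
which grows exponentially in $J$. It is therefore enough to prove that every $S\ni u$ satisfies
\begin{equation}\label{goal}
\ex_pe^{sW_S}\ge1+\min\Big\{\frac{s}{4J},\frac1{32}\Big\}\,\alpha N.
\end{equation}

Call a hair \emph{intact} if all of its vertices, including its anchor, are in $S$, and \emph{broken} otherwise. Follow a broken hair $h$ starting from $u$, and let $j(h)$ be the number of edges before the first edge of $\partial S$. That boundary edge is touched with probability at least $p^{j(h)}$, so
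\[
\ex_pY_S\ge\sigma:=\sum_{h\text{ broken}}p^{j(h)}.
\]
If $\sigma\ge\alpha N/(4J)$, then \eqref{goal} follows from $e^x\ge1+x$. We may thus assume
\begin{equation}\label{sigma}
\sigma<\frac{\alpha N}{4J}.
\end{equation}

There are at most $\sigma p^{-\ell}<N^2/(4J)$ broken hairs, so some anchor has at least $N/2$ intact hairs. Let $w_i$ be such an anchor with $i$ minimal. Let $A$ be the event that some intact hair of $w_i$ is open and, if $i\ge1$, that every bundle of the link from $w_i$ to $w_{i-1}$ contains an open edge. For large $J$ we have $(1-(1-p)^J)^k\ge1/4$, and hence
\[
\pr_p(A)\ge\tfrac14\big(1-e^{-\alpha/2}\big)\ge\frac{\alpha}{16}.
\]
We claim that
\begin{equation}\label{cond}
\ex_p\big(e^{sW_S}\,\big|\,A\big)\ge e^{sJ}.
\end{equation}

If $i=0$, then $w_0\in\C_u^S$ on $A$, and so $W_S\ge J$. If $i\ge1$ and the link from $w_i$ to $w_{i-1}$ has a vertex outside $S$, then on $A$ all $J$ edges of its first bundle leaving $S$ are touched, and again $W_S\ge J$.

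In the remaining case the whole link lies in $S$, so $w_{i-1}\in\C_u^S$ on $A$. By the minimality of $i$, the set $\mathcal B$ of broken hairs of $w_{i-1}$ has more than $N/2$ elements. Follow $h\in\mathcal B$ starting from $w_{i-1}$, and let $j'(h)$ be the number of edges before the first edge of $\partial S$. Since $h$ has a vertex outside $S$, we have $j(h)+j'(h)\le\ell$. Let $Z$ be the number of $h\in\mathcal B$ for which these $j'(h)$ edges are all open. Then $Z$ is independent of $A$, and $Y_S\ge Z$ on $A$. By the Cauchy--Schwarz inequality and \eqref{sigma},
\[
\ex_pZ=\sum_{h\in\mathcal B}p^{j'(h)}\ge p^\ell\sum_{h\in\mathcal B}p^{-j(h)}
\ge\frac{p^\ell|\mathcal B|^2}{\sigma}\ge\frac{\alpha N}{4\sigma}\ge J.
\]
Jensen's inequality completes the proof of \eqref{cond}.

It follows that $\ex_pe^{sW_S}\ge1+\frac\alpha{16}(e^{sJ}-1)$. This is at least $1+\alpha N/32$ once $N\ge4$, which proves \eqref{goal}.
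\end{proof}

Fix $J\ge2$ as in the lemma, large enough that $k,\ell\ge2$. We next remove the parallel edges.

\begin{lemma}\label{simple}
There is a finite connected simple graph $H'$ with two vertices $u,w_0$ such that $\pr_{p'}(u\lra w_0)\le\frac1{2J}$ and $\ex_pe^{sW_S}\ge e^s$ for every $S\subseteq V(H')$ containing $u$.
\end{lemma}

\begin{proof}
Replace each interior vertex of each link of $H$ by a complete graph on $M\ge2J$ vertices, and attach the $2J$ edges at that vertex to distinct vertices of the clique. The resulting graph $H'$ is simple. Contracting the cliques gives back $H$, so the first inequality holds.

For the second inequality we may assume that $S$ is connected, since passing to the component of $u$ does not change $W_S$. Suppose first that some clique $Q$ contains vertices $x\in S$ and $y\notin S$. A shortest path from $u$ to $x$ in $S$ has at most two vertices in each clique, so its length is at most $2|V(H)|$. Let $z\in Q\setminus\{x,y\}$. If the path and the edge $xz$ are open, then $xz$ is touched when $z\notin S$, and $zy$ is touched when $z\in S$. Hence $\ex_pY_S\ge p^{2|V(H)|+1}(M-2)$, which suffices for large $M$.

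Otherwise $S$ is the preimage of a vertex set of $H$. For large $M$, with probability at least $1/2$ each clique is connected by its own open edges. This event is independent of the edges inherited from $H$, and on it $W_S$ has the same value as in $H$. Now apply Lemma~\ref{gadget}(2).
\end{proof}

\begin{proof}[Proof of Example~\ref{example}]
Let $F$ be the free group on $a_1,\dots,a_J$. In its Cayley tree, replace each edge from $g$ to $ga_i$ by a copy $H_{g,i}$ of $H'$, with $u=g$ and $w_0=ga_i$. The resulting graph $G$ is simple, quasi-transitive and unimodular. Bernoulli($t$) percolation on $G$ induces Bernoulli percolation on the $2J$-regular tree with parameter $R(t):=\pr_t(u\lra w_0\text{ in }H')$, and one has an infinite cluster exactly when the other does. Since $R(p')<1/(2J-1)<1$ and $R(t)\to1$ as $t\to1$, we get $p'\le p_c(G)<1$.

Fix a finite set $S\subseteq V(G)$. For $g\in F$, let $G_g$ be the union of the graphs $H_{gv,i}$ over all $i$ and all words $v$ in $a_1,\dots,a_J$ without inverses, the empty word included. For $g\in F\cap S$, let $Y(g)$ be the number of touched boundary edges of $S\cap V(G_g)$ in the graph $G_g$ rooted at $g$. We show by induction on $|S\cap V(G_g)|$ that
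\begin{equation}\label{induction}
\ex_pe^{sY(g)}\ge e^{sJ}.
\end{equation}

The $J$ branches $H_{g,i}\cup G_{ga_i}$ meet only at $g$, so they make independent contributions to $Y(g)$. The contribution of the $i$th branch is the number of touched edges in $H_{g,i}$, plus $Y(ga_i)$ if $g$ is joined to $ga_i$ by an open path in $S\cap H_{g,i}$. The latter can happen only if $ga_i\in S$. In that case $Y(ga_i)$ is independent of the edges of $H_{g,i}$ and satisfies \eqref{induction} by induction. In either case, the exponential moment of the contribution is at least $\ex_pe^{sW}$, where $W$ is the variable of Lemma~\ref{simple} for the set $S\cap V(H_{g,i})$. This is at least $e^s$, and the product over $i$ gives \eqref{induction}.

Let $g_0$ be the identity of $F$. By \eqref{XY} and \eqref{induction}, $\ex_p\lambda^{X_S^{g_0}}\ge e^{sJ}$ for every finite $S\ni g_0$. For an arbitrary root $o$, fix a path from $o$ to $g_0$, of length $d$ say, and let $S\in\fss(G)$. If the path is not contained in $S$, then $\ex_p\lambda^{X_S}\ge1+p^d(\lambda-1)$. If it is, then $X_S=X_S^{g_0}$ whenever the path is open, and Harris' inequality gives $\ex_p\lambda^{X_S}\ge1+p^d(e^{sJ}-1)$.
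\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
(1) Let $p\to0$, and define $p'$ by $\rho(p,p')=m$. Then $p'/p\to m$, so $\gamma\to1$, while
\[
\frac s\eps=\frac{\log(1+p(\lambda-1))}{\log(1+p(m-1))}\longrightarrow\frac{\lambda-1}{m-1}>1.
\]
For small $p$, Example~\ref{example} thus gives a graph with $m\le\rho(p,p_c(G))<\infty$. Increase $p$ until this ratio equals $m$. This can only increase $\ex_p\lambda^{X_S}$.

(2) Here $e^s-1=(1+\eta)(e^\eps-1)$. As $p\uparrow p'$, we have $\gamma\to1$ and $s/\eps\to1+\eta$, so Example~\ref{example} applies.
\end{proof}

\section{On unimodular random graphs}\label{s.uni}

To pass from exits back to clusters we use a branching comparison. The idea goes back to Hammersley \cite{Ham}, and the first part of the next lemma plays the role of the tree of good paths in \cite{BPT}.

\begin{lemma}\label{branch}
Let a finite set $S_x\ni x$ be given for every vertex $x$ of a graph. There is a random variable $T\in\{1,2,\dots,\infty\}$ such that, when $T<\infty$, the cluster $\C_o$ is covered by $T$ of these sets, and the following hold.
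\begin{itemize}
\item[\bf(1)] If $\ex_pX^x_{S_x}\le c<1$ for all $x$, then $\ex_pT\le1/(1-c)$.
\item[\bf(2)] If $\lambda\ge1$ and $\ex_p\lambda^{X^x_{S_x}}\le L$ for all $x$, then $\pr_p(T>n)\le(L/\lambda)^n$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Keep a set $A$ of processed vertices, initially empty, and a queue, initially containing $o$. At step $i$, remove the first vertex $x$ from the queue. If $x\in A$, set $\xi_i=0$. Otherwise reveal the open cluster $D$ of $x$ in $S_x\setminus A$ and all edges incident to $D$. Let $\xi_i$ be the number of open edges from $D$ to $(S_x\cup A)^c$. Append their outer endpoints to the queue, with multiplicity, and add $D$ to $A$. Let $T$ be the step at which the queue becomes empty, and set $\xi_i=0$ for $i>T$.

After each step, every open edge leaving $A$ has its outer endpoint in the queue. Hence $A=\C_o$ at time $T$ if $T<\infty$. Only edges incident to $A$ have been revealed, and $\xi_i$ is at most the value of $X^x_{S_x}$ in the configuration where those edges are closed. So, given the past, $\xi_i$ is stochastically dominated by $X^x_{S_x}$.

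After $n\le T$ steps the queue has length $1+\sum_{i\le n}\xi_i-n\ge0$. In case (1) this yields $\ex_p(T\wedge n)\le1+c\,\ex_p(T\wedge n)$, and we let $n\to\infty$. In case (2), $T>n$ implies $\sum_{i\le n}\xi_i\ge n$, and we apply Markov's inequality to $\lambda^{\xi_1+\dots+\xi_n}$.
\end{proof}

The case $f(k)=k$ of the next statement, for bounded degrees, is \cite[Theorem 1.1]{BPT}.

\begin{cor}\label{unimod}
Let $(G,o)$ be an infinite extremal unimodular random graph, with no assumption on the degrees beyond local finiteness. Let $f:\{0,1,\dots\}\to[0,\infty)$ satisfy $f(0)=0$, $f(k)\ge k$ and $\log f(k)=o(k)$. Then
\[
p_c=\sup\big\{p:\ \text{almost surely there is an }S\in\fss(G)\text{ with }\ex_pf(X_S)<1\big\},
\]
where $\ex_p$ is taken conditionally on $(G,o)$.
\end{cor}

\begin{proof}
If $0<p<p_c$, choose $1<\lambda<\rho(p,p_c)$. There is a constant $C$ with $f(k)\le C(\lambda^k-1)$ for all $k$, so Theorem~\ref{main}(2) provides $S$ for almost every realization.

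Conversely, let $p'$ belong to the set on the right, and let $p<p'$. By unimodularity, almost surely every vertex $x$ has a finite set $S_x\ni x$ with $\ex_{p'}X^x_{S_x}<1$. Since $\ex_pX_S=p\,\ex_pY_S$ and $Y_S$ is increasing, $\ex_pX^x_{S_x}\le p/p'$. By Lemma~\ref{branch}(1), $\C_o$ is almost surely finite, so $p\le p_c$.
\end{proof}

In \cite{BPT}, a bounded degree unimodular graph is called \emph{uniformly good} if for each $p<p_c$ a set with $\phi_p(S)<1$ can almost surely be found within a deterministic distance from the root. Under the additional assumption of uniform subexponential growth, \cite[Corollary 2.5]{BPT} shows that subcritical clusters of such a graph have finite annealed mean size. No growth assumption is needed for this. One could deduce that from Lemma~\ref{branch}(1) alone, but \eqref{finite} also gives an explicit tail bound.

\begin{cor}
Let $0<p<p'<1$. Suppose that each vertex $x$ of an infinite connected graph lies in a set $\Lambda_x$ with $|\Lambda_x|\le v$ and $\pr_{p'}(x\lra\Lambda_x^c)\le\delta<1$. Then
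\begin{equation}\label{volume}
\pr_p(|\C_o|>nv)\le\big((1-\delta)\rho(p,p')\big)^{-n}\qquad\text{for all }n\ge1.
\end{equation}
In particular, on a uniformly good extremal unimodular graph, $|\C_o|$ has an exponential tail with deterministic constants for every $p<p_c$.
\end{cor}

\begin{proof}
For \eqref{volume}, apply Theorem~\ref{main}(1) at every vertex, and then Lemma~\ref{branch}(2) with $L=1/(1-\delta)$.

For a uniformly good graph, take $p<p'<p''<p_c$. Almost surely every $x$ has a set $S_x$ of deterministically bounded size with $\ex_{p'}X^x_{S_x}\le p'/p''$. Lemma~\ref{branch}(1) gives a constant $\chi$ with $\ex_{p'}|\C_x|\le\chi$ for all $x$. So the balls of radius $r$ satisfy the hypothesis with $\delta=\chi/r$, and $(1-\delta)\rho(p,p')>1$ for large $r$.
\end{proof}

Two problems remain open. Let $s^*(p,p')$ be the supremum of those $s\ge0$ for which $\inf_S\ex_pe^{sY_S}=1$ on every graph with $p_c\ge p'$. In the notation \eqref{param}, Theorem~\ref{main} and Example~\ref{example} give
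\[
\eps\le s^*(p,p')\le\frac{\eps}{2\gamma-1}\qquad\text{whenever }\gamma>1/2.
\]

\begin{quest}\label{q1}
What is the exact value of $s^*(p,p')$ for a fixed pair $p<p'$?
\end{quest}

The proof of Proposition~\ref{identity} depends on the product structure of the measure.

\begin{quest}
Does \eqref{tang}, or a version of it with exponential moments, hold on every locally finite graph for the wired random-cluster measure with cluster weight $q>1$?
\end{quest}

\end{document}
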